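\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremintro}{Theorem}

\title{Brill--Noether special curves of expected gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a problem of Farkas on the gonality of curves with a $g^r_d$ of negative Brill--Noether number $\rho$. We construct generically smooth components of the space of linear series, with the expected number of moduli, whose general curve has the expected gonality $\min\{d-2r+2,\lfloor (g+3)/2\rfloor\}$. We do this for every $r\ge3$ when $\rho\ge -g+3$, with a slightly stronger hypothesis in degree $g-1$. For large $r$ we do it for all $\rho\ge-(3-\varepsilon)g$, with very ample series. This last range is asymptotically optimal. The proofs smooth hyperelliptic curves with rational curves attached.
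\end{abstract}

\maketitle

\section*{Introduction}

The space $\G^r_{g,d}$ of smooth complex curves of genus $g$ with a linear series of degree $d$ and dimension $r$ has expected dimension $3g-3+\rho$, where $\rho=g-(r+1)(g-d+r)$. When $\rho<0$, its image is a proper subvariety of $\M_g$, a Brill--Noether locus. We call a component of $\G^r_{g,d}$ \emph{regular} if it is generically smooth, has the expected dimension, and is generically finite over its image in $\M_g$. Such a component can exist only if $-\rho\le 3g-3$. Because of Serre duality, we consider only $d\le g-1$.

Regular components whose general series is very ample were constructed by Sernesi \cite{Se}, by Pareschi \cite{Pa} for $r=3$, and by Lopez \cite{Lo}, who reached approximately $-\rho\le(2-\frac6{r+3})g$ for fixed $r\ge7$. Pflueger \cite{Pf} obtained components of the expected dimension, generically finite over their image, for $-\rho\le g-3$ (see also \cite{Te}), and in a range that approaches $-\rho\le 3g$ as $r$ grows.

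Less is known about the other linear series on these curves. A curve in $\PP^r$ is expected to have finitely many $(2r-2)$-secant $(r-2)$-planes, and each gives a pencil of degree $d-2r+2$. The \emph{expected gonality} is therefore
\[
\min\left\{d-2r+2,\ \floor{\tfrac{g+3}2}\right\}.
\]
For general nodal plane curves the gonality was computed by Coppens \cite{Co}. In \cite{Fa}, Farkas raised the problem of computing it on well behaved components for $r\ge3$, and found regular components of expected gonality in a wide range for $r=3$. For larger $r$, curves of expected gonality have been found on K3 surfaces under numerical hypotheses by Farkas \cite{Fa} and Lelli-Chiesa \cite{LC}, and in the maximal Brill--Noether loci by Auel, Haburcak and Knutsen \cite{AHK}. These arguments do not in general determine the dimension of the component containing the curves. See \cite{Hab} for a recent discussion of the problem. One can only ask for \emph{some} regular component to have the expected gonality: the trigonal curves of type $(3,6)$ on a quadric form a regular component of $\G^3_{10,9}$.

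In this paper, we first solve the problem for all $r\ge3$ when $\rho$ is not too negative.

\begin{theoremintro}\label{thmA}
Let $r\ge3$ and $\rho<0$. Suppose that $d\le g-2$ and $-\rho\le g-3$, or that $d=g-1$ and $g\ge\binom{r+2}2+1$. Then $\G^r_{g,d}$ has a regular component whose general curve has the expected gonality. Its general series is very ample if $-\rho\le g-9$, respectively if $g\ge\binom{r+2}2+4$.
\end{theoremintro}

A construction with cyclic symmetry gives smaller values of $\rho$.

\begin{theoremintro}\label{thmB}
Let $r\ge3$, $d\le g-1$ and $\rho<0$, and let $e$ be the least odd integer with $4e\ge r$. If
\[
g\ge (e+1)(g-d+2r-3)+2e(e-1)(r-e)+6,
\]
then $\G^r_{g,d}$ has a regular component whose general series is very ample and whose general curve has gonality $\floor{\frac{g+3}2}$. The inequality holds whenever $-\rho\le 3g-10(g-d+r)-(r+1)^3$.
\end{theoremintro}

Finally, by gluing these curves, we solve the problem asymptotically in the whole range where regular components can exist.

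\begin{theoremintro}\label{thmC}
For every $\varepsilon>0$ there is an $r_0$ with the following property. If $r\ge r_0$, $d\le g-1$ and $0<-\rho\le(3-\varepsilon)g$, then the Hilbert scheme of smooth nondegenerate curves of degree $d$ and genus $g$ in $\PP^r$ has a component with $3g-3+\rho$ moduli whose general curve $C$ has $H^1(N_C)=0$ and gonality $\floor{\frac{g+3}2}$.
\end{theoremintro}

We start from a hyperelliptic double cover of the rational normal curve and attach secant rational curves. The obstruction to smoothing the union is an explicit functional on polynomials in two variables, and the pencils on the union can be bounded with admissible covers. Several ingredients have earlier sources. Attaching rational curves is the method of Sernesi \cite{Se}. Raising the gonality by joining general pairs of points is used by Aprodu \cite{Ap}, following Voisin. The gluing in Section~\ref{secglue} is the one behind Pflueger's subadditivity theorem \cite{Pf}.

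\section{Background}

\subsection{Petri maps}
We write $a=r+1$ and $b=g-d+r$, so that $\rho=g-ab$, and we assume $r\ge3$. A pair $(C,L)$ of a curve and a line bundle has \emph{type} $(a,b)$ if $h^0(L)=a$ and $h^1(L)=b$. For $C$ smooth, we regard
\[
V=H^0(L)\otimes H^0(K_C\otimes L^{-1})
\]
as a space of sections on $C\times C$. Let $V_1\supset V_2$ be the subspaces vanishing to order one and two on the diagonal. Thus $V_1$ is the kernel of the Petri map $\mu_0\colon V\to H^0(K_C)$.

The obstruction to extending sections is a linear map from the first order deformations of $(C,L)$ to $V^*$. Its image is $V_2^\perp$, and its restriction to $H^1(\OO_C)$ is the transpose of $\mu_0$ (see \cite[Chapter XXI, \S5]{ACG}).

\begin{defn}
The pair $(C,L)$ is \emph{unobstructed} if $V_2=0$, that is, if $\G^r_{g,d}$ is smooth of dimension $3g-3+\rho$ at $|L|$. Its \emph{defect} is the corank of $\mu_0$, that is, the dimension of the tangent space to $G^r_d(C)$ at $|L|$. It is \emph{regular} if it is unobstructed of defect zero.
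\end{defn}

A regular pair is base point free and lies on a regular component. If $L$ is very ample, then $V_2$ is dual to $H^1(N_C)$. A very ample regular pair therefore gives a component of the Hilbert scheme with $H^1(N_C)=0$ and $3g-3+\rho$ moduli.

\subsection{Admissible covers}
We fix an integer larger than all the genera in the construction at hand, and only consider maps to $\PP^1$ whose degree is at most this integer. A map has \emph{weight} $w$ at a point if its ramification index there is $w+1$.

\begin{defn}
A smooth pointed curve of genus $g$ is \emph{pencil-general} if every map to $\PP^1$, of degree $k\ge1$ and total weight $w$ at the marked points, satisfies $2k-w\ge g+2$.
\end{defn}

Equivalently, every pencil has nonnegative Brill--Noether number after subtracting its ramification at the marked points. This is an open condition, and it forces gonality $\floor{\frac{g+3}2}$.

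Let $X$ be a semistable pointed curve that is a limit of smooth curves with maps of degree $k$ to $\PP^1$ having given weights at the marked points. The maps have as limit an admissible cover $\pi\colon X'\to P$, see \cite{HM,ACV}. This is a finite map of degree $k$ onto a tree of rational curves. The nodes of $X'$ are the preimages of the nodes of $P$, the two branches at a node have the same weight, and the marked points keep their weights. After inserting rational curves at the nodes of $P$ and $X'$, we may assume that $X$ is obtained from $X'$ by contracting trees of rational curves. We use two facts about subcurves of $X'$.
\begin{enumerate}
\item[(A1)] Compose $\pi$ with the retraction of $P$ onto a component $P_1$. A connected subcurve on which this map takes two different values has positive degree over $P_1$.
\item[(A2)] Let $Z$ be a \emph{tail}, that is, a connected subcurve meeting the rest of $X'$ in one node. Let the node have weight $w$ and image $q$. The degree of $Z$ over a component of $P$ is constant on each side of $q$. Its two values are $m$ and $m+w+1$, the larger on the side to which the branch in $Z$ maps.
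\end{enumerate}
For (A2), count the preimages in $Z$ of a node of $P$ from its two sides. We put $\wt(Z)=2m+w$. This is one less than the sum of the least and greatest degrees of $Z$, so $\wt(Z')\le\wt(Z)$ for tails $Z'\subset Z$.

\section{Pencils near a hyperelliptic curve}

Let $Y$ be the hyperelliptic curve $y^2=f(x)$ of genus $h\ge2$, with $\deg f=2h+2$.

\begin{defn}
Let $p_1,\dots,p_n\in Y$, $n\ge2$, have distinct $x$-coordinates. The \emph{bridge} through them is a copy of $\PP^1$ with $x(p_i)$ glued to $p_i$. A \emph{binary tail} of genus $e$ consists of two copies $R,D$ of $\PP^1$, with $\xi_i\in R$ glued to $z_i\in D$ for $0\le i\le e$. It is attached to $Y$ at $\infty\in R$.
\end{defn}

We first bound the maps on $Y$ and on a binary tail. A variety of negative dimension is empty.

\begin{lemma}\label{lemhyp}
Fix distinct numbers $x_1,\dots,x_n$ with $n\le h+4$. Let $f$ be general and let $p_i\in Y$ lie over $x_i$. Consider the maps $\varphi\colon Y\to\PP^1$ of degree $\delta$ and weight at least $w_i$ at $p_i$, modulo $\mathrm{PGL}_2$. Those that factor through $x$ depend on at most $\delta-2-\sum w_i$ parameters. The others depend on at most $2\delta-2-h-\sum w_i$ parameters.
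\end{lemma}

\begin{proof}
A pencil of degree $\delta/2$ on $\PP^1$ is determined up to finitely many choices by its ramification divisor, which has degree $\delta-2$. This proves the first claim.

In the second case $(x,\varphi)$ is birational onto its image, so $\delta\ge h+1$. Decreasing the $w_i$ if necessary, we may assume $\sum w_i\le2\delta-1-h$. Let $S$ be a component of the variety of data $(Y,x,p_i,\varphi)$ that dominates the $(2h+2)$-dimensional space of branch divisors of $x$. The image curve in $\PP^1\times\PP^1$ determines the point of $S$ up to finitely many choices. By the lemma of Arbarello and Cornalba \cite{AC}, the tangent space to $S$ at a general point injects into the sections of the normal sheaf modulo torsion. Hence it injects into the sections of
\[
\mathcal N=K_Y\otimes x^*T_{\PP^1}\otimes\varphi^*T_{\PP^1},\qquad \deg\mathcal N=2h+2\delta+2 .
\]
Near $p_i$, the section given by a tangent vector is the variation of $\varphi$ as a function of $x$, and its derivative vanishes to order $w_i$ at $x_i$. These $\sum w_i$ linear conditions on $H^0(\mathcal N)$ are independent. Indeed, $\sum(w_i+1)\le2\delta+3$, so $\mathcal N(-\sum(w_i+1)p_i)$ is nonspecial. Thus $\dim S\le h+2\delta+3-\sum w_i$. We subtract $2h+2$ for the branch divisor and $3$ for $\mathrm{PGL}_2$.
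\end{proof}

The next lemma is a pointed form of the fact that a general binary curve has no special pencils, cf.\ \cite{Ca}.

\begin{lemma}\label{lemtail}
Suppose that $X$ has a very general binary tail of genus $e$, and let $Z\subset X'$ be the tail over it that is attached to $Y$. Then $\wt(Z)\ge e$.
\end{lemma}

\begin{proof}
Let $P_1=\pi(R)$. Suppose first that $\pi(D)\ne P_1$. Each of the $e+1$ paths from $R$ to $D$ contains a node over the point where one leaves $P_1$ towards $\pi(D)$. So $Z$ has degree at least $e+1$ over $P_1$, and $\wt(Z)\ge e$.

Suppose now that $\pi(D)=P_1$. Let $k_R,k_D$ be the degrees of $\pi$ on $R,D$, and let $w$ be the weight at $\infty\in R$. Such pairs of maps depend on $2k_R+2k_D-1-w$ parameters modulo $\mathrm{PGL}_2$. Let $j$ be the number of indices with $\pi(\xi_i)=\pi(z_i)$. For a fixed pair of maps this equation defines a curve in $R\times D$. As the points $(\xi_i,z_i)$ are very general, $j\le 2k_R+2k_D-1-w$.

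Let $Z'\subset Z$ be the tail containing $R$ whose node is $\infty$, and let $n$ be its degree over $P_1$. Applying (A1) to the trees inserted at the other $e+1-j$ nodes gives $n\ge k_R+k_D+e+1-j$. Therefore
\[
\wt(Z)\ge\wt(Z')=2n-w-2\ge 2e+1-j\ge e.\qedhere
\]
\end{proof}

\begin{prop}\label{propgon}
Let $e$ be odd and $0\le t\le h+2$, and fix $t+2$ distinct numbers. On a very general $Y$ choose a point over each of them. Attach a very general binary tail of genus $e$ at each of the first $t$ points; the tails may be isomorphic. Mark the last two points, and attach $s$ bridges through very general points. Let $X$ be the resulting curve and $g$ its genus.

Then $X$ has a neighborhood $U\subset\overline{\M}_{g,2}$ such that every map from a smooth curve in $U$ to $\PP^1$, of degree $k\ge1$ and total weight $w$ at the marked points, satisfies
\[
2k-w\ge\min\{g+2,\ 4+t(e+1)+2s\}.
\]
\end{prop}

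\begin{proof}
There are finitely many possible degrees and weights, so it suffices to prove the inequality for an admissible cover $\pi\colon X'\to P$. Let $\varphi\colon Y\to P_0$ be its restriction to $Y$, of degree $\delta$. Let $w_i$ be the weight of $\varphi$ at the $i$-th chosen point. Let $m_i$ be the degree over $P_0$ of the tail of $X'$ attached there, or zero if there is none. A tail containing a marked point of weight $w'$ has degree at least $w'+1$ over some component. Together with Lemma~\ref{lemtail}, this gives
\begin{equation}\label{eqtails}
2m_i+w_i\ge e\quad(i\le t),\qquad \sum_{i>t}(2m_i+w_i)\ge w .
\end{equation}

Suppose that $\varphi$ factors through $x$. Choose two attaching points on each bridge, and let $j$ be the number of these pairs identified by $\varphi$. As the pairs are very general, Lemma~\ref{lemhyp} gives $j\le\delta-2-\sum w_i$. By (A1),
\[
k\ge\delta+\sum m_i+s-j\ge 2+s+\sum(m_i+w_i).
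\]
Since $e$ is odd, \eqref{eqtails} gives $2(m_i+w_i)\ge e+1$ for $i\le t$. Hence $2k-w\ge4+t(e+1)+2s$.

Suppose that $\varphi$ does not factor through $x$. Let the $\nu$-th bridge have $n_\nu$ attaching points, and let $\psi_\nu$ be its map to $P_0$ as in (A1), of degree $k_\nu\ge0$. Let $j_\nu$ be the number of its attaching points $p$ with $\varphi(p)=\psi_\nu(x(p))$. For fixed $\varphi$ and $\psi_\nu$, this equation has finitely many solutions in $Y$. As the attaching points are very general, Lemma~\ref{lemhyp} gives
\[
\sum j_\nu\le 2\delta-2-h-\sum w_i+\sum(2k_\nu+1).
\]
By (A1), $k\ge\delta+\sum m_i+\sum(k_\nu+n_\nu-j_\nu)$. Combining these with \eqref{eqtails},
\[
2k\ge h+2+\sum(2m_i+w_i)+\sum(2n_\nu-j_\nu-1)\ge h+2+te+w+\sum(n_\nu-1)=g+2+w.\qedhere
\]
\end{proof}

\section{Smoothing linear series}

In this section $(Y,L_0)$ is any base point free pair of type $(a,b)$, with $Y$ smooth of genus at least two.

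A \emph{secant curve} of degree $e$ is a copy $D$ of $\PP^1$ with points $z_0,\dots,z_e\in\CC$ glued to points $p_0,\dots,p_e\in Y$ whose images in $\PP^r$ are independent. If $e=1$ we call it a \emph{chord}. Let $X$ be the union of $Y$ with disjoint secant curves. Gluing $L_0$ to $\OO(e)$ on each of them gives a line bundle $L$ on $X$. Restriction to $Y$ is an isomorphism on cohomology, so $(X,L)$ has type $(a,b)$. Each $D$ is mapped to a rational normal curve in the span of its attaching points.

Trivialize $L_0$ and $K_Y\otimes L_0^{-1}$ near the attaching points. To each secant curve we assign parameters $\theta=(p_i,z_i,u_i,v_i)_{0\le i\le e}$, with $u_i,v_i\in\CC^*$, and the functional
\begin{equation}\label{eqPhi}
\Phi_\theta(F)=\sum_{i\ne j}\frac{u_iv_j}{z_j-z_i}\,F(p_i,p_j),\qquad F\in V_1 .
\end{equation}
A change of trivializations only rescales the $u_i$ and $v_i$. Let $\Phi$ be the sum of these functionals, viewed as a map from the space of all the parameters to $V_1^*$. The \emph{gluing directions} are the linear combinations of the vector fields $v_i\partial_{v_i}-u_i\partial_{u_i}$, $1\le i\le e$, of all the secant curves.

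\begin{prop}\label{propsmooth}
Suppose that $\Phi|_{V_2}$ vanishes at a point of the parameter space and is a submersion to $V_2^*$ there. Let $\kappa$ be the dimension of the space of gluing directions killed by $d\Phi$ at this point. Then, for a suitable gluing, $(X,L)$ deforms to smooth unobstructed pairs of type $(a,b)$ whose defect exceeds that of $(Y,L_0)$ by at most $\kappa$.
\end{prop}

\begin{proof}
Let $\lambda=(\lambda_1,\lambda_2)$ be coordinates on a Kuranishi space of $(Y,L_0)$, where $\lambda_1$ deforms the curve and $\lambda_2$ only the line bundle. Near each $p_i$, choose a fibre coordinate $x$ independent of $\lambda_2$, extend the trivialization of $L_0$, and write $x_i=x(p_i)$. We trivialize $K_Y$ there by $dx$, and identify sections of $\OO(e)$ with polynomials in $z$. Plumb the node by $(x-x_i)(z-z_i)=\tau_i$, and glue a section $\sigma$ on $Y$ to a section $\sigma_D$ on $D$ by $\sigma=c_i\sigma_D$, with $c_i\in\CC^*$. This gives a family of pairs over a smooth germ $B$ with coordinates $(\lambda,\tau,x_i,z_i,c_i)$.

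The cohomology of the family is computed by a $b\times a$ matrix of holomorphic functions. It vanishes along $\lambda=\tau=0$, where its source and target are identified with $H^0(L_0)$ and $H^1(L_0)$. Extending these identifications, we obtain a map $\Psi\colon B\to V^*$ whose zeros are the pairs of type $(a,b)$. Write
\[
\Psi=\Lambda(\lambda)+\sum\tau_j\Psi_j+O(|(\lambda,\tau)|^2),
\]
where the $\Psi_j$ depend only on the $x_i,z_i,c_i$. For $\tau=0$, restriction to the deformed curve $Y$ is an isomorphism on cohomology. So $\Lambda$ is the obstruction map of $(Y,L_0)$, with image $V_2^\perp$.

We compute $\Psi_j$. A section $\sigma$ of $L_0$ extends to $D$ as the polynomial $\sigma_D$ with $c_i\sigma_D(z_i)=\sigma(p_i)$. Extend it over the $j$-th neck as $\sigma(x)+c_j(\sigma_D(z)-\sigma_D(z_j))$. On the side of $Y$ this differs from $\sigma$ by
\[
\frac{\tau_jc_j\sigma_D'(z_j)}{x-x_j}+O(\tau_j^2).
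\]
Every section $\eta$ of $\omega_X\otimes L^{-1}$ vanishes on $D$, so the side of $D$ does not contribute to the Serre pairing. Taking the residue gives, up to a fixed sign,
\begin{equation}\label{eqres}
\Psi_j(\sigma\otimes\eta)=c_j\,\sigma_D'(z_j)\,\eta(p_j).
\end{equation}
Put $\Pi(z)=\prod(z-z_i)$. By Lagrange interpolation, the coefficient of $\sigma_D(z_i)$ in $\sigma_D'(z_j)$ is $\Pi'(z_j)/(\Pi'(z_i)(z_j-z_i))$ for $i\ne j$. The term $i=j$ contributes nothing on $V_1$. Hence $\sum\tau'_j\Psi_j$ restricts to $\Phi$ on $V_1$ if we set
\[
u_i=\frac1{c_i\Pi'(z_i)},\qquad v_i=\tau'_ic_i\Pi'(z_i).
\]
The gluing directions are those that vary only the $c_i$ with $i\ge1$.

Substitute $(\lambda,\tau)=\epsilon(\lambda',\tau')$. Then $\Psi/\epsilon$ extends holomorphically to $\epsilon=0$ as $\Lambda(\lambda')+\sum\tau'_j\Psi_j$. By hypothesis, this map has a zero over the given point, at which it is a submersion and all $\tau'_j\ne0$. By the implicit function theorem, the same holds for $\Psi/\epsilon$ at nearby points when $\epsilon\neq0$ is small. These points are smooth unobstructed pairs of type $(a,b)$.

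Finally, $\lambda_2$ and the $c_i$ with $i\ge1$ do not change the curve. They give local coordinates on the Picard variety of $X$, and so on that of a nearby curve. The defect is thus the dimension of the kernel of $d(\Psi/\epsilon)$ in the directions $\lambda_2'$ and $c_i$. At $\epsilon=0$ the directions $\lambda_2'$ map onto $V_1^\perp$ by the transpose of $\mu_0$, so this dimension is $\kappa$ plus the defect of $(Y,L_0)$. We conclude by semicontinuity.
\end{proof}

\begin{remark}\label{rembir}
The deformed series are base point free, because $L$ is. Suppose that the image of some secant curve is not the image of any other component. Then $X\to\PP^r$ is an embedding over a general point of that image, so the deformed series are birational. This holds in all our applications.

For a chord through $p,q$, the functional \eqref{eqPhi} is $mF(p,q)+m'F(q,p)$, where $m,m'\in\CC^*$ can be varied freely. Its derivative in the gluing direction is $mF(p,q)-m'F(q,p)$.
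\end{remark}

\begin{lemma}\label{lemchord}
Let $(Y,L_0)$ be regular of genus $g$ and type $(a,b)$, and let $1\le s\le ab-g$. The union of $Y$ with $s$ general chords deforms to a birational regular pair of genus $g+s$ and type $(a,b)$. If $L_0$ is birational and $s\ge3$, the deformed series can be taken very ample.
\end{lemma}

\begin{proof}
We have $V_2=0$ and $\dim V_1=ab-g\ge s$. The functionals $mF(p,q)-m'F(q,p)$ span $V_1^*$, so $s$ general ones are independent. The first claim follows from Proposition~\ref{propsmooth} and Remark~\ref{rembir}. Since $\Lambda$ is surjective, $W=\Psi^{-1}(0)\subset B$ is smooth of codimension $ab$ at $(X,L)$, and its general point is a regular pair.

If $L_0$ is birational, there are finitely many divisors $Z$ of degree two with $h^0(L_0(-Z))=r$. By the trisecant lemma, these are the only length two subschemes of $X$ not embedded by $L$. Fix one of them. In the relative symmetric square over $B$, let $W_Z$ be the germ at $Z$ of the locus where $h^0(L)\ge a$ and $h^0(L(-Z))\ge r$. Its tangent space is the kernel of the obstruction map to the dual of
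\[
E=V+H^0(L_0(-Z))\otimes H^0(K_Y\otimes L_0^{-1}(Z))\ \subset\ H^0(L_0)\otimes H^0(K_Y\otimes L_0^{-1}(Z)).
\]
Here $\dim E=ab+r$. Let $E_0\subset E$ be the annihilator of the directions with $\tau=0$. As $E_0\cap V=V_2=0$, we have $\dim E_0\le r$. The elements of $E_0$ annihilate $H^1(\OO_Y)$, so they vanish on the diagonal. Formula \eqref{eqres} applies to $L_0(-Z)$ as well as to $L_0$. It shows that smoothing the node $q$ of a chord through $p,q$ pairs with $F\in E_0$ as a nonzero multiple of $F(p,q)$.

Three general chords therefore cut $E_0$ down to dimension at most $r-3$, and the obstruction map has rank at least $ab+3$. Thus $\dim W_Z\le\dim B+2-(ab+3)<\dim W$. The relative Hilbert scheme of length two subschemes is proper, so a general point of $W$ near $(X,L)$ gives an embedding.
\end{proof}

The last lemma of this section removes a positive defect.

\begin{lemma}\label{lemrnc}
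Let $(Y,L_0)$ be birational and unobstructed, of genus $g$, type $(a,b)$ and defect $\kappa$. Glue $Y$, at $r+3$ general points, to the rational normal curve $D\subset\PP^r$ through their images. The union deforms to a base point free, birational, unobstructed pair of genus $g+r+2$, type $(a,b+2)$ and defect at most $\max\{\kappa-1,0\}$.
\end{lemma}

\begin{proof}
Let $\iota\colon X\to\PP^r$ be the union and $L=\iota^*\OO(1)$. Sections of $L$ restrict injectively to $Y$, so $(X,L)$ has type $(a,b+2)$ by Riemann--Roch. The first order deformations of $(X,L)$ that keep the nodes form a space of dimension $4(g+r+2)-3-(r+3)$.

Consider the subspace along which all sections extend. An element of it is determined by the induced deformation of $(Y,L_0)$ and of the $r+3$ points, because $N_D=\OO(r+2)^{r-1}$ has no nonzero section with $r+3$ zeros. So the subspace has dimension at most $4g-3-ab+(r+3)$, and codimension at least $a(b+2)$. Thus the $a(b+2)$ equations for the pairs of type $(a,b+2)$ have independent differentials already on the locus where the nodes are kept. It follows that $(X,L)$ deforms to smooth unobstructed pairs. They are base point free and birational as in Remark~\ref{rembir}.

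By the Euler sequence, $H^0(X,\iota^*T_{\PP^r})/\mathfrak{pgl}_{a}$ is the space of first order deformations of $L$ on $X$ along which all sections extend. Its dimension bounds the defect of nearby pairs. Since $T_{\PP^r}|_D=\OO(r+1)^r$, it injects into the corresponding space for $Y$, which has dimension $\kappa$. Suppose $\kappa>0$. The first $r+2$ points form a projective frame, so a nonzero class on $Y$ has a representative vanishing at all of them. We may assume that it does not vanish at the last point, which is general. Then it does not extend to $X$, since an extension would vanish identically on $D$.
\end{proof}

\section{Components of expected gonality for $\rho\ge-g+3$}

Let $Y$ again be hyperelliptic, now of genus $h=a+b-1$, and let $L_0=x^*\OO(r)$. Its sections are the polynomials in $x$ of degree less than $a$. Those of $K_Y\otimes L_0^{-1}$ are the polynomials of degree less than $b$, multiplied by $dx/y$. The pair has type $(a,b)$ and defect zero, and for $k=1,2$
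\begin{equation}\label{eqV}
V_k=\{(x-x')^k\,G(x,x') : G\text{ has bidegree at most }(a-1-k,\ b-1-k)\}.
\end{equation}
A chord gives a \emph{symmetric pair} of points $(x,x'),(x',x)$ in the plane.

\begin{lemma}\label{leminterp}
Let $0\le A<B$ and $M=(A+1)(B+1)$. Consider the conditions imposed by $n$ general symmetric pairs on polynomials of bidegree at most $(A,B)$. If $2n\le M$, they are independent. If $2n>M$, any $2n-1$ of the points impose $M$ conditions.
\end{lemma}

\begin{proof}
It suffices to find $M$ points, consisting of symmetric pairs and at most one further point, on which no nonzero $G$ vanishes. If $A=0$, take points with distinct second coordinates.

If $A\ge1$, take $A+B$ pairs $(\gamma c_i,c_i),(c_i,\gamma c_i)$ with $\gamma$ and the $c_i$ general. If $G$ vanishes on them, then $G(\gamma c,c)$ and $G(c,\gamma c)$ are scalar multiples of $\prod(c-c_i)$. The two scalars agree, since the constant terms do. They are also $\gamma^A$ and $\gamma^B$ times the coefficient of $x^Ax'^B$ in $G$. So both are zero, and $G$ is divisible by $(x-\gamma x')(x'-\gamma x)$. If $A=1$ this forces $G=0$. Otherwise we add the points found by induction for $(A-2,B-2)$, which lie off the two lines as $\gamma$ is general.
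\end{proof}

Put $g_0=\floor{ab/2}+2$ if $a<b$, and $g_0=\binom{a+1}2+1$ if $a=b$. The hypotheses of Theorem~\ref{thmA} say that $g\ge g_0$, and $g\ge g_0+3$ for very ampleness. As gonality is lower semicontinuous, that theorem follows from the next one.

\begin{theorem}\label{thmchords}
Let $4\le a\le b$ and $g_0\le g\le ab$. There is a regular pair of genus $g$ and type $(a,b)$ with the expected gonality, and no curve with such a $g^r_d$ has larger gonality. The series can be taken very ample if $g\ge g_0+3$. The curve can be taken pencil-general at two marked points if $g\ge2(a+b)-4$.
\end{theorem}

\begin{proof}
Put $N=g-h=d-2r$ and $N_0=g_0-h$. We first show that $N_0$ general chords satisfy the hypothesis of Proposition~\ref{propsmooth} with $\kappa=0$.

Suppose $a<b$, so that $N_0=\floor{(a-2)(b-2)/2}+1$. By Lemma~\ref{leminterp}, any $2N_0-1$ of the $2N_0$ evaluations span $V_2^*$. So the evaluations satisfy a linear relation on $V_2$ with no zero coefficient. Taking these coefficients as the numbers $m,m'$ of Remark~\ref{rembir}, we obtain a zero of $\Phi|_{V_2}$ at which it is a submersion. Since $2N_0\le(a-1)(b-1)$, the same lemma shows that the evaluations are independent on $V_1$. Hence $\kappa=0$.

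Suppose $a=b$, so that $N_0=\binom{a-1}2+1$. The symmetric part of $V_2$ has dimension $N_0-1$, and the antisymmetric part is smaller. A polynomial vanishes on a symmetric pair exactly when both of its parts do. So the evaluations span $V_2^*$. On the symmetric part, the $N_0$ pairs satisfy a relation with no zero coefficient. Taking $m=m'$ equal to these coefficients makes $\Phi$ vanish on both parts. On the antisymmetric part of $V_1$, which has dimension $\binom a2\ge N_0$, the gluing derivatives are the independent functionals $2mF(p,q)$. Again $\kappa=0$.

Now take the curve of Proposition~\ref{propgon} with $t=0$ and $N$ bridges through two points each, and let $U$ be its neighborhood. We view the bridges as chords. Smooth the first $N_0$ by Proposition~\ref{propsmooth}, carrying along the marked points and the other chords. Then smooth the others by Lemma~\ref{lemchord}. The deformations can be taken arbitrarily small, and attaching points can be made general by arbitrarily small perturbations. So we obtain a regular pair whose curve lies in $U$, and it is very ample if $N\ge N_0+3$. Its maps to $\PP^1$ satisfy $2k-w\ge\min\{g+2,2N+4\}$. This gives the lower bound on the gonality and the last assertion.

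It remains to show that every curve with such a $g^r_d$ has a pencil of degree $N+2$ when $N+2<\floor{\frac{g+3}2}$, that is, when $N\le a+b-4$. As $N\ge N_0$, this happens only for
\[
r=3,\quad d\ge10,\quad g\in\{2d-9,\ 2d-8\},\qquad\text{or}\qquad r=4,\quad (d,g)\in\{(15,17),(16,19)\}.
\]
The virtual number of divisors of degree $2r-2$ imposing at most $r-1$ conditions on a $g^r_d$ is given by Castelnuovo's formula
\[
\sum_{i=0}^{r-1}\frac{(-1)^i}{r-i}\binom{d-r-i+1}{r-1-i}\binom{d-r-i}{r-1-i}\binom gi ,
\]
and such a divisor exists if this number is not zero (see \cite[Chapter VIII, \S4]{ACGH} and \cite{ELMS}). In the four cases its values are
\[
\tfrac1{12}(d-5)(d-6)^2(d-7),\qquad \tfrac1{12}(d-4)(d-5)(d-6)(d-9),\qquad 490,\qquad 1176 .
\]
Subtracting the divisor gives the required pencil.
\end{proof}

\section{Components of maximal gonality for smaller $\rho$}

Each chord above accounted for two equations in $V_2^*$. A secant curve of degree $e$ can account for $4e-1$, but the equations are then nonlinear. We solve them by placing the secant curves in an orbit of a cyclic group. We keep the notation \eqref{eqV}, take $e$ odd, and write $\theta=(x_i,z_i,u_i,v_i)$.

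\begin{lemma}\label{lemshift}
Let $F_0\ne0$ be a homogeneous polynomial in $x,x'$, and consider the rational functions of $\theta$
\[
\Phi_l=\sum_{i\ne j}M_{ij}\,F_0(x_i,x_j)\Big(\frac{x_i}{x_j}\Big)^l,\qquad M_{ij}=\frac{u_iv_j}{z_j-z_i}.
\]
Then $\Phi_0,\dots,\Phi_{4e-2}$ are algebraically independent over $\CC$, and $\Phi_0,\dots,\Phi_{e-1}$ are algebraically independent over the field $\Bbbk$ generated by all the $x_i$, $z_i$ and $u_iv_i$.
\end{lemma}

\begin{proof}
The automorphism $u_i\mapsto u_ix_i$, $v_i\mapsto v_i/x_i$ fixes $\Bbbk$ and sends $\Phi_l$ to $\Phi_{l+1}$. Over either ground field, it follows that if $\Phi_n$ is algebraic over $\Phi_0,\dots,\Phi_{n-1}$, then so is every later $\Phi_l$. It therefore suffices to show that the whole sequence has transcendence degree at least $4e-1$ over $\CC$ and at least $e$ over $\Bbbk$.

The sequence satisfies a linear recurrence whose minimal polynomial has the simple roots $x_i/x_j$, $i\ne j$. The coefficients of this polynomial are rational in the $\Phi_l$. So the ratios $x_i/x_j$ and the coefficients $M_{ij}F_0(x_i,x_j)$ are algebraic over the sequence. Over $\Bbbk$ we recover the $e$ independent ratios $u_i/u_0$.

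Over $\CC$ we recover the $e$ ratios $x_i/x_0$ and, after absorbing $x_0^{\deg F_0}$ into the $u_i$, all the $M_{ij}$. We need these to have transcendence degree at least $3e-1$. This is clear for $e=1$. For $e\ge3$, fix $z_0,z_1,z_2$. The quotients $M_{ij}M_{kl}/(M_{il}M_{kj})$, for distinct indices, are cross-ratios and determine the other $e-2$ points $z_i$. The products $u_iv_j$ then determine $(u,v)$ up to one scalar. This gives $(e-2)+(2e+1)=3e-1$ parameters.
\end{proof}

Let $t=a+b-4$ and let $\zeta$ be a primitive $t$-th root of unity. The \emph{orbit} of $\theta$ is the collection of $t$ secant curves with parameters
\[
\theta_\nu=(\zeta^\nu x_i,\ z_i,\ \zeta^{-\nu}u_i,\ v_i),\qquad \nu\in\mathbb Z/t .
\]
The choice of attaching points in $Y$ over the $\zeta^\nu x_i$ does not affect $\Phi$.

\begin{prop}\label{proporbit}
Suppose that $e+2\le a\le4e+1$ and $b\ge\max\{3,e+1\}$. For general $\theta$, the orbit satisfies the hypothesis of Proposition~\ref{propsmooth} with $\kappa\le e(e-1)$.
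\end{prop}

\begin{proof}
If $F\in V_1$ is homogeneous of degree $n$, then $\Phi_{\theta_\nu}(F)=\zeta^{\nu(n-1)}\Phi_\theta(F)$. The space $V_2$ is graded, with degrees $2\le n\le t$. So the sum over $\nu$ vanishes on $V_2$.

We identify the parameter space of each secant curve with that of $\theta$ through $\theta\mapsto\theta_\nu$. A tangent vector at the orbit is then uniquely of the form $(\sum_{k\in\mathbb Z/t}\zeta^{-\nu k}\partial_k)_\nu$, where the $\partial_k$ are tangent vectors at $\theta$. For $F$ of degree $n$, the derivative of $\Phi(F)$ along it is
\begin{equation}\label{eqfourier}
t\,\partial_{n-1}\Phi_\theta(F).
\end{equation}
Each graded piece of $V_1$ or $V_2$ has a basis $F_0\cdot(x/x')^l$, $l=0,1,\dots$, as in Lemma~\ref{lemshift}. The pieces of $V_2$ have dimension at most $a-2\le4e-1$. By the lemma, $d\Phi_\theta$ maps onto the dual of each of them. Their degrees are distinct modulo $t$, so \eqref{eqfourier} shows that $\Phi|_{V_2}$ is a submersion.

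The tangent vector is a gluing direction exactly when all the $\partial_k$ are. The $e$ gluing vector fields at $\theta$ span the derivations over $\Bbbk$, up to the sum of all $v_i\partial_{v_i}-u_i\partial_{u_i}$, which kills $\Phi_\theta$. For $1\le n\le t$, the piece of $V_1$ of degree $n$ has dimension $\ell_n=\min\{n,\ t+2-n,\ a-1,\ b-1\}$. By the lemma, the gluing directions at $\theta$ have rank $\min\{e,\ell_n\}$ on it. As $a-1,b-1\ge e$, we find
\[
\kappa\le\sum_{n=1}^t\max\{e-\ell_n,0\}\le e(e-1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thmorbit}
Let $4\le a\le b$, let $e$ be the least odd integer with $4e\ge r$, and put $n=e(e-1)$. Suppose that
\begin{equation}\label{eqrange}
(e+1)(a+b-4)+2n(r-e)+6\le g\le ab .
\end{equation}
Then there is a very ample regular pair of genus $g$ and type $(a,b)$ whose curve is pencil-general at two marked points.
\end{theorem}

\begin{proof}
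Suppose first that $b\le2n+e$. Then $e\ge3$ and $b\le4n$, so
\[
ab=(e+1)b+(r-e)b\le(e+1)b+4n(r-e).
\]
Now \eqref{eqrange} gives $2g\ge ab+a+8$ and $g\ge2(a+b)-4$, and Theorem~\ref{thmchords} applies.

Otherwise $b_0=b-2n\ge\max\{3,e+1\}$. Put $h=a+b_0-1$ and $t=h-3$, and define $N$ by
\[
g=h+te+n(r+2)+N .
\]
The lower bound in \eqref{eqrange} says that $N\ge nr+3$. Take the curve of Proposition~\ref{propgon} with $t$ copies of one binary tail of genus $e$ over the $t$-th roots of unity, $n$ bridges through $r+3$ points, and $N$ bridges through two points. Since
\[
4+t(e+1)+2(n+N)-(g+2)=N-nr-1\ge0,
\]
all smooth curves in its neighborhood $U$ are pencil-general.

Let $(\xi_i,z_i)$ be the gluing points of the tail. Replace the tails by an orbit with these $z_i$ and with $x_i=1+\epsilon\xi_i$, attaching the $\nu$-th secant curve near the $\nu$-th tail. As $\epsilon\to0$, the stable limit is the original curve. So for small $\epsilon$ the new curve lies in $U$, and it stays there when we perturb $\theta$ to be general.

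We now smooth in three stages, carrying along the marked points and the unused bridges. First, Propositions~\ref{propsmooth} and~\ref{proporbit} deform the union of $Y$ and the orbit to an unobstructed pair of type $(a,b_0)$ and defect at most $n$. It is birational by Remark~\ref{rembir}, since $e<r$ and so the secant curves span distinct subspaces.

Second, we apply Lemma~\ref{lemrnc} $n$ times. The rational normal curve through the images of $r+3$ points of $Y$ is the image of $Y$, with coordinate $x$. The curves attached in that lemma are therefore small deformations of the $n$ bridges. We obtain a birational regular pair of type $(a,b)$.

Third, we smooth the $N\ge3$ chords by Lemma~\ref{lemchord}, which applies because $g\le ab$. This gives a very ample regular pair of genus $g$. Every step can be taken arbitrarily small, so the final curve lies in $U$.
\end{proof}

\begin{remark}\label{remsimple}
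The lower bound in \eqref{eqrange} holds if $4g\ge(a+10)b+a^3$, which is the last condition in Theorem~\ref{thmB}. Indeed, $4(e+1)\le a+10$, so it is enough that
\[
(r+11)(r-3)+8e(e-1)(r-e)+24\le(r+1)^3 .
\]
For $r\ge6$ this follows from $8e(e-1)(r-e)\le\frac38r(r+3)(r+7)$. For $r=3,4,5$ the left side is $24$, $39$, $152$. This completes the proof of Theorem~\ref{thmB}.
\end{remark}

\begin{example}
For $r=4$, the hypothesis of Theorem~\ref{thmB} is $g\le2d-16$, which allows $-\rho=\frac32g-O(1)$. For $r=12$ it is $3g\le4d-198$, which allows $-\rho=\frac94g-O(1)$.
\end{example}

\section{Components with $\rho$ close to $-3g$}\label{secglue}

The error term $a^3$ in Remark~\ref{remsimple} is too large when $a$ and $b$ are comparable. We remove it by gluing pairs with small $a$.

\begin{lemma}\label{lemglue}
For $i=1,2$, let $(C_i,L_i)$ be regular of genus $g_i$ and type $(a_i,b)$. Suppose that $C_1$ is pencil-general at one point and $C_2$ at two points. Then there is a regular pair of genus $g_1+g_2$ and type $(a_1+a_2,b)$ whose curve is pencil-general at one point.
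\end{lemma}

\begin{proof}
We may assume that the marked points are general. Glue the marked point of $C_1$ to the first marked point of $C_2$, obtaining a curve $X$ with a node $p$. Put $a=a_1+a_2$, $g=g_1+g_2$, $d_i=\deg L_i$ and $d=d_1+d_2+b+1$. As $p$ is general, $L_i(bp)$ is nonspecial and $|L_i|$ is unramified at $p$. The subspace
\[
H^0\big(L_i((b+a-a_i)p)\big)\subset H^0\big(L_i((d-d_i)p)\big)
\]
has dimension $a$. For $i=1$, its vanishing orders at $p$ are $d_2-j$ for $0\le j<a_2$ and $d-d_1+j$ for $0\le j<a_1$. The case $i=2$ is symmetric. The two series thus form a refined limit $g^r_d$ on $X$.

Let $S$ be a versal deformation space of $X$, of dimension $3g-3$, and let $\Delta$ be its boundary divisor. We use the scheme $G\to S$ of limit linear series of \cite[Theorem 5.3 and \S6]{Os}, which extends that of \cite{EH}. It commutes with base change and has dimension at least $3g-3+\rho$ at every point. Over $\Delta$, its refined locus is locally a product of two schemes of linear series with prescribed vanishing at the node.

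In a family of series with the above vanishing, the sections with the $a_i$ highest orders give a deformation of $|L_i|$. Conversely, such a deformation determines the series, which is the complete series of the nonspecial twist. So near our point $G|_\Delta$ is the product of the spaces $\G^{a_i-1}_{g_i,d_i}$ with a marked point added to each. It is smooth of dimension $3g-4+\rho$ and unramified over $\Delta$. Hence $G$ is smooth of dimension $3g-3+\rho$ there, is unramified over $S$, and does not lie over $\Delta$. A nearby series on a smooth curve is a reduced isolated point of $G^r_d$. It is therefore complete and gives a regular pair.

By additivity of the Brill--Noether number \cite{EH}, every limit pencil on $X$ has nonnegative Brill--Noether number after subtracting its ramification at the remaining marked point. So the nearby smooth curves are pencil-general at that point.
\end{proof}

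\begin{lemma}\label{lemlast}
Let $C$ have genus $g$ and be pencil-general at a point $p$. All smooth curves near the union of $C$ with $s$ very general chords have gonality $\floor{\frac{g+s+3}2}$.
\end{lemma}

\begin{proof}
We first show that $\dim G^1_\delta(C)\le2\delta-2-g$. The map sending a pencil to the divisor of its Wronskian is finite. Indeed, this divisor determines the line bundle up to $2$-torsion, and for a fixed line bundle the map is a linear projection of a Grassmannian without base points. On a symmetric product of $C$, the divisor of cycles containing $p$ is ample. So a component of $G^1_\delta(C)$ of dimension $j$ contains a pencil whose Wronskian vanishes to order at least $j$ at $p$. As $C$ is pencil-general at $p$, we get $j\le2\delta-2-g$.

Consider now an admissible cover of degree $k$ of the union. Suppose that it has degree $\delta$ on $C$ and identifies the two ends of $j$ chords. Then $j\le2\delta-2-g$, and $k\ge\delta+s-j$ by (A1). Hence $2k\ge g+s+2$.
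\end{proof}

\begin{theorem}\label{thmglue}
Let $0<\varepsilon<3$ and let $m\ge48/\varepsilon$ be an integer. Suppose that $8m^3\le a\le b$ and $\frac{ab}{4-\varepsilon}\le g<ab$. Then there is a very ample regular pair of genus $g$ and type $(a,b)$ whose curve has gonality $\floor{\frac{g+3}2}$.
\end{theorem}

\begin{proof}
Write $a=\sum a_i$ with $m\le a_i<2m$. Then $a_i^3\le b$. By Theorem~\ref{thmorbit} and Remark~\ref{remsimple}, there is a regular pair of type $(a_i,b)$, pencil-general at two points, in every genus $g_i$ with
\[
\tfrac14(a_i+11)b\le g_i\le a_ib .
\]
Since $b\ge20$,
\[
4+\sum\left\lceil\tfrac14(a_i+11)b\right\rceil\le\sum\tfrac14(a_i+12)b\le\frac{ab}4\Big(1+\frac{12}m\Big)\le\frac{ab}{4-\varepsilon}\le g .
\]
We can therefore choose the $g_i$ with sum $g-4$. Repeated use of Lemma~\ref{lemglue} gives a regular pair of genus $g-4$ and type $(a,b)$, pencil-general at one point.

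Attach four very general chords. By Lemma~\ref{lemchord}, smoothing one makes the series birational, and smoothing the other three makes it very ample. The pair remains regular, and Lemma~\ref{lemlast} gives the gonality.
\end{proof}

The condition $0<-\rho\le(3-\varepsilon)g$ is equivalent to $\frac{ab}{4-\varepsilon}\le g<ab$, so Theorem~\ref{thmC} follows.

\begin{remark}
For fixed $r$, Theorem~\ref{thmB} reaches $-\rho=(\frac{r+1}{e+1}-1)g-O(1)$. We do not treat the remaining values down to $\rho=-3g+3$. In particular, for $r=3$ our range does not contain that of \cite{Fa}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACV}
Abramovich, D., Corti, A., Vistoli, A.: Twisted bundles and admissible covers. Comm. Algebra, \textbf{31}(8), 3547--3618, 2003.

\bibitem{Ap}
Aprodu, M.: Remarks on syzygies of $d$-gonal curves. Math. Res. Lett., \textbf{12}, 387--400, 2005.

\bibitem{AC}
Arbarello, E., Cornalba, M.: Footnotes to a paper of Beniamino Segre. Math. Ann., \textbf{256}, 341--362, 1981.

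\bibitem{ACG}
Arbarello, E., Cornalba, M., Griffiths, P.: Geometry of algebraic curves, Volume II. Springer, 2011.

\bibitem{ACGH}
Arbarello, E., Cornalba, M., Griffiths, P., Harris, J.: Geometry of algebraic curves, Volume I. Springer, 1985.

\bibitem{AHK}
Auel, A., Haburcak, R., Knutsen, A.~L.: Distinguishing Brill--Noether loci. arXiv:2406.19993.

\bibitem{Ca}
Caporaso, L.: Brill--Noether theory of binary curves. Math. Res. Lett., \textbf{17}(2), 243--262, 2010.

\bibitem{Co}
Coppens, M.: The gonality of general smooth curves with a prescribed plane nodal model. Math. Ann., \textbf{289}, 89--93, 1991.

\bibitem{EH}
Eisenbud, D., Harris, J.: Limit linear series: basic theory. Invent. Math., \textbf{85}(2), 337--371, 1986.

\bibitem{ELMS}
Eisenbud, D., Lange, H., Martens, G., Schreyer, F.-O.: The Clifford dimension of a projective curve. Compositio Math., \textbf{72}(2), 173--204, 1989.

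\bibitem{Fa}
Farkas, G.: Brill--Noether loci and the gonality stratification of $\M_g$. J. Reine Angew. Math., \textbf{539}, 185--200, 2001.

\bibitem{Hab}
Haburcak, R.: Brill--Noether loci in genus $\le12$. arXiv:2507.04902.

\bibitem{HM}
Harris, J., Mumford, D.: On the Kodaira dimension of the moduli space of curves. Invent. Math., \textbf{67}, 23--88, 1982.

\bibitem{LC}
Lelli-Chiesa, M.: Stability of rank-3 Lazarsfeld--Mukai bundles on K3 surfaces. Proc. Lond. Math. Soc., \textbf{107}(2), 451--479, 2013.

\bibitem{Lo}
Lopez, A.~F.: On the existence of components of the Hilbert scheme with the expected number of moduli, II. Comm. Algebra, \textbf{27}(7), 3485--3493, 1999.

\bibitem{Os}
Osserman, B.: A limit linear series moduli scheme. Ann. Inst. Fourier, \textbf{56}(4), 1165--1205, 2006.

\bibitem{Pa}
Pareschi, G.: Components of the Hilbert scheme of smooth space curves with the expected number of moduli. Manuscripta Math., \textbf{63}, 1--16, 1989.

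\bibitem{Pf}
Pflueger, N.: Linear series with $\rho<0$ via thrifty Lego building. J. Reine Angew. Math., \textbf{797}, 193--228, 2023.

\bibitem{Se}
Sernesi, E.: On the existence of certain families of curves. Invent. Math., \textbf{75}, 25--57, 1984.

\bibitem{Te}
Teixidor i Bigas, M.: Brill--Noether loci. Manuscripta Math., \textbf{176}(1), Paper No. 14, 2025.

\end{thebibliography}

\end{document}
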